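\documentclass[twoside,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ideal}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ht}{\widehat{H}}
\newcommand{\Nb}{\overline{N}}

\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
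\newtheorem{question}[definition]{Question}
\numberwithin{equation}{subsection}

\begin{document}
\title{Finite generation and its failure for groups of relatively endotrivial modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Puig, the endotrivial modules of a finite group $G$ form a finitely generated abelian group. We show that this theorem does not extend to Lassueur's groups $T_V(G)$ of modules which are endotrivial relative to a module $V$. It fails for some $V$ whenever the group algebra is wild, and both the rank and the torsion subgroup can be infinite. In odd characteristic it fails for every $V$ of complexity at least two. On the other hand, we prove that $T_V(G)$ is finitely generated if the summands of $V$ have cyclic vertices. In odd characteristic it follows that the group of modules which are endotrivial relative to a subgroup is finitely generated if and only if that subgroup has cyclic Sylow $p$-subgroups.
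\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a finite group and let $k$ be an algebraically closed field whose characteristic $p$ divides $|G|$. All modules in this paper are finite dimensional. A $kG$-module $M$ is \emph{endotrivial} if $M^*\otimes M$ is the direct sum of the trivial module and a projective module. These modules were introduced by Dade \cite{Da}. Taken up to projective summands, they form an abelian group $T(G)$ under the tensor product. Puig \cite{Pu} proved that $T(G)$ is finitely generated when $G$ is a $p$-group, and the same then holds for every finite group \cite{CMN}. For $p$-groups, $T(G)$ was later determined by Carlson and Th\'evenaz \cite{CT}.

Lassueur \cite{La1} developed a relative version of this theory, in which projectivity is replaced by projectivity relative to a module. In this paper we settle the question of whether Puig's theorem holds in the relative theory.

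\subsection{}\label{SS:setting}
For a $kG$-module $V$, let $\ideal_V$ be the class of direct summands of the modules $V\otimes X$, with $X$ arbitrary. Its members are the \emph{$V$-projective} modules of Okuyama \cite{Ok} and of Carlson and Peng \cite{CP}. Following Benson and Carlson \cite{BC1}, we call $V$ \emph{absolutely $p$-divisible} if $p$ divides the dimension of each of its direct summands. If this fails, then $\ideal_V$ contains every module. \emph{Throughout the paper, $V$ is a nonzero absolutely $p$-divisible module.}

A module $M$ is \emph{$V$-endotrivial} if
\[
M^*\otimes M\cong k\oplus N\quad\text{with } N\in\ideal_V .
\]
Taken up to $V$-projective summands, these modules form an abelian group $T_V(G)$ which contains $T(G)$. The choice $V=kG$ gives $T(G)$ itself, while $V=k[G/K]$ corresponds to projectivity relative to the subgroup $K$ in the classical sense.

\begin{question}\label{Q:main}
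Is $T_V(G)$ always finitely generated?
\end{question}

This question is left open by \cite{La1}, and to our knowledge it has remained open since. The available evidence is positive. Lassueur computed all the groups $T_V(G)$ when $G$ has cyclic Sylow $p$-subgroups \cite{La1}. The Dade group of a $p$-group, which is finitely generated by \cite{Pu}, is a subgroup of a suitable $T_V(G)$, and she used this to define a Dade group for every finite group \cite{La2}. More recently, Miller studied analogous groups of complexes of $p$-permutation modules, and the group $\mathcal{E}^V_k(G)$ which he obtained is finitely generated \cite{Mi1,Mi2}.

\subsection{}
Our first result is that the answer to Question~\ref{Q:main} is negative for most pairs $(G,V)$. Recall that a module has complexity at least two exactly when its projective support variety is infinite.

\begin{theorem}\label{T:main}
Let $E$ be an elementary abelian $p$-subgroup of $G$ on which $V$ has complexity at least two. If $p=2$, assume also that $8$ divides $|C_G(E)|$.
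\begin{enumerate}
\item The group $T_V(G)/T(G)$ contains a direct sum of $|k|$ nonzero subgroups. In particular, $T_V(G)$ is not finitely generated.
\item If $E$ has rank at least three, then $T_V(G)$ contains a free abelian group of rank $|k|$.
\end{enumerate}
\end{theorem}

The complexity of a module is attained on an elementary abelian subgroup. So for odd $p$ the conclusion of (1) holds for \emph{every} $V$ of complexity at least two, and for all $p$ the conclusion of (2) holds for every $V$ of complexity at least three.

The torsion subgroup can be infinite as well. In Section~\ref{S:example} we take $G=\Z/p\times\Z/p$ with $p$ odd and a module $V$ of dimension $p^2$, and we exhibit a one parameter family of elements of order two in $T_V(G)$. For $p=3$ these are simply the faithful two dimensional modules.

\subsection{}
In the opposite direction, we extend Puig's theorem as follows.

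\begin{theorem}\label{T:cyclic}
If every indecomposable summand of $V$ has a cyclic vertex, then $T_V(G)$ is finitely generated.
\end{theorem}

Nothing is assumed here about the Sylow subgroups of $G$. In odd characteristic the two theorems give a complete answer for projectivity relative to a subgroup.

\begin{corollary}\label{C:subgroup}
Let $p$ be odd and let $K$ be a subgroup of $G$ of index divisible by $p$. Then $T_{k[G/K]}(G)$ is finitely generated if and only if the Sylow $p$-subgroups of $K$ are cyclic.
\end{corollary}

They also tie Question~\ref{Q:main} to representation type. Recall that $kG$ is wild unless a Sylow $p$-subgroup of $G$ is cyclic, or $p=2$ and it is Klein four, dihedral, semidihedral or generalized quaternion \cite[I, Section 4.4]{Be}.

\begin{corollary}\label{C:wild}
If $kG$ is wild, then $T_V(G)$ fails to be finitely generated for some $V$. If the Sylow $p$-subgroups of $G$ are cyclic or Klein four, then $T_V(G)$ is finitely generated for all $V$. In particular, for odd $p$, Question~\ref{Q:main} has a positive answer for $G$ if and only if $G$ has cyclic Sylow $p$-subgroups.
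\end{corollary}

\subsection{}
The proof of Theorem~\ref{T:main} rests on the ideals $\ideal_W$ contained in $\ideal_V$. The trace vanishes identically on all of them, and we study them through the evaluation maps $W^*\otimes W\to k$, whose kernels are $V$-endotrivial. Such relative syzygies were used by Alperin \cite{Al} and Bouc \cite{Bo} for permutation modules $W$, and by Lassueur in general. We take $W$ to be supported at a single point and let the point move.

To separate the resulting classes, in Section~\ref{S:singular} we attach to each element of $T_V(G)$ a \emph{singular locus}, the support of its module of traceless endomorphisms. The practice of studying invertible modules locally on the support variety is taken from Balmer, Benson and Carlson \cite{BBC}. The main work, done in Section~\ref{S:syzygies}, is to prove that our syzygies really are singular at the chosen point. If they were not, a certain annihilator in Tate cohomology would be a principal ideal, and we arrange for this to be impossible. The hypothesis at $p=2$ cannot simply be discarded from this argument: over the Klein four group every relative syzygy is endotrivial, up to summands of even dimension.

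Theorem~\ref{T:cyclic} is proved in Section~\ref{S:cyclic} by a variant of Puig's method of multiplicity modules (see \cite{Th}), in which we divide by the radical of the trace form.

\subsection{}
Two refinements of Question~\ref{Q:main} are not decided here. For $p=2$, Corollary~\ref{C:wild} says nothing about groups whose Sylow subgroups are nonabelian dihedral, semidihedral or generalized quaternion. Also, our theorems do not cover modules $V$ of complexity one with noncyclic vertices. It would be interesting to know whether $T_V(G)$ is finitely generated whenever $\ideal_V$ contains only finitely many indecomposable modules.

\section{Ideals, supports and Tate cohomology}\label{S:prelim}

In this section we fix notation and state the known results which we need. Our general reference is \cite{Be}. We use the Krull--Schmidt theorem without comment.

\subsection{The ideal generated by a module}\label{SS:ideals}
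Let $W$ be a nonzero $kG$-module. The class $\ideal_W$ is closed under direct sums, direct summands, duals and tensor products with arbitrary modules. It contains the projective modules, and $\ideal_W=\ideal_{W^*}$. A short exact sequence is \emph{$W$-split} if it splits after tensoring with $W$. It then splits after tensoring with any member of $\ideal_W$. A homomorphism from a member of $\ideal_W$ lifts through every $W$-split epimorphism, and the evaluation map
\[
\ev_W: W^*\otimes W\to k
\]
is a $W$-split epimorphism. For these facts see \cite{CP}, or \cite[Sections 3.1, 4.3 and 4.4]{GKP} for the setting of ribbon categories.

Write $W\cong\bigoplus_i W_i^{\oplus m_i}$, with the $W_i$ indecomposable and pairwise nonisomorphic. The trace vanishes on the radical of $\End_{kG}(W)$, and on the semisimple quotient $\prod_i \operatorname{Mat}_{m_i}(k)$ it is given by
\begin{equation}\label{E:trace}
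(a_i)_i\mapsto\sum_i \dim(W_i)\tr(a_i).
\end{equation}
Thus $W$ is absolutely $p$-divisible if and only if every $kG$-endomorphism of $W$ has trace zero. Taking partial traces, one sees that every member of $\ideal_W$ is then absolutely $p$-divisible \cite{BC1}. Consequently $W$ is absolutely $p$-divisible if and only if $k\notin\ideal_W$.

\subsection{Relatively endotrivial modules}\label{SS:caps}
If $p\nmid\dim M$, then
\[
M^*\otimes M\cong\End_k(M)=k\oplus\End^0(M),
\]
where $\End^0(M)$ is the module of linear maps of trace zero. A $V$-endotrivial module has dimension prime to $p$. So $M$ is $V$-endotrivial if and only if $p\nmid \dim M$ and $\End^0(M)\in\ideal_V$.

Such a module can be written $M=M_0\oplus Y$, with $M_0$ indecomposable of dimension prime to $p$. Both $\End^0(M_0)$ and $M_0^*\otimes Y$ are summands of $\End^0(M)$, and $Y$ is a summand of $M_0\otimes M_0^*\otimes Y$. Hence $M_0$ is $V$-endotrivial and $Y\in\ideal_V$. The module $M_0$ is the \emph{cap} of $M$. By definition, two $V$-endotrivial modules have the same class in $T_V(G)$ if their caps are isomorphic, and
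\[
[M]+[M']=[M\otimes M'],\qquad -[M]=[M^*].
\]
If $0\neq W\in\ideal_V$, then $T(G)\subseteq T_W(G)\subseteq T_V(G)$. All of this is due to Lassueur \cite{La1}.

\subsection{Supports}\label{SS:supports}
Let $\X_G$ be the set of closed points of $\operatorname{Proj}H^*(G,k)$, and let $\supp_G(M)\subseteq\X_G$ be the support variety of $M$. We work in the stable module category, a triangulated category with suspension $\Omega^{-1}$. The following facts can be found in \cite[II, Chapter 5]{Be}.
\begin{enumerate}
\item[(S1)] The support of $M$ is empty if and only if $M$ is projective. Support takes direct sums to unions and tensor products to intersections, and it is unchanged by $\Omega$ and by duality. In an exact triangle, the support of each term lies in the union of the supports of the other two.
\item[(S2)] For $H\leq G$, the map $\rho_H:\X_H\to\X_G$ has finite fibres. One has $\supp_H(M)=\rho_H^{-1}(\supp_G(M))$ and $\supp_G(\Ind_H^G U)=\rho_H(\supp_H(U))$.
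\item[(S3)] Let $0\neq\zeta\in H^n(G,k)$ with $n>0$, and with $n$ even if $p$ is odd. Let $L_\zeta$ be the kernel of the map $\Omega^nk\to k$ representing $\zeta$. Then $\supp_G(L_\zeta)$ is the zero locus of $\zeta$.
\end{enumerate}
If $E$ is elementary abelian of rank $r$, then $\X_E=\mathbb{P}^{r-1}(k)$. By (S1) and (S3), for each $y\in\X_E$ a suitable tensor product $S_y$ of modules $L_\zeta$ has support $\{y\}$.

\subsection{Annihilators}\label{SS:kill}
We say that a stable map $\zeta:k\to Y$ \emph{kills} a module $W$ if $\zeta\otimes\Id_W$ is zero in the stable category. In that case $\zeta$ kills all of $\ideal_W$. This applies in particular to a Tate cohomology class $\zeta\in\Ht^n(G,k)$, regarded as a map $k\to\Omega^{-n}k$. By Frobenius reciprocity, a class which restricts to zero on a subgroup kills all modules induced from that subgroup.

\begin{lemma}\label{L:kill}
Let $\zeta:k\to Y$ be a stable map.
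\begin{enumerate}
\item The map $\zeta$ kills $W$ if and only if $\zeta\circ\ev_W=0$.
\item If $\zeta$ kills $W$ and $Y\in\ideal_W$, then $\zeta=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The maps $\zeta\circ\ev_W$ and $\Id_W\otimes\zeta$ correspond under the adjunction between $W^*\otimes-$ and $W\otimes-$, which gives (1). In (2) we have $Y^*\in\ideal_W$, so $\zeta$ kills $Y^*$. The dual of $\zeta$ is $\ev_Y\circ(\Id_{Y^*}\otimes\zeta)$, and this is therefore zero.
\end{proof}

We will use three further results.
\begin{enumerate}
\item[(A)] (Carlson; see \cite[II, Proposition 5.9.6]{Be}.) If $p$ is odd and $\zeta\neq0$ has positive even degree, then $\zeta$ kills $L_\zeta$.
\item[(B)] (Benson and Carlson \cite[Theorem 3.1]{BC2}.) If $H^*(H,k)$ has depth at least two, then any two classes of negative degree in $\Ht^*(H,k)$ have product zero. This applies to every noncyclic abelian $p$-group $H$.
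\item[(D)] (Dade \cite{Da}.) An endotrivial module for an abelian $p$-group is stably isomorphic to $\Omega^nk$ for some $n\in\Z$.
\end{enumerate}

\begin{lemma}\label{L:tate}
Let $H$ be a noncyclic abelian $p$-group. Suppose that $\xi\in\Ht^n(H,k)$ kills a nonprojective module and that $\cone(\xi)$ has finite support. Then the following hold.
\begin{enumerate}
\item The class $\xi$ is not nilpotent, $n>0$, and $n$ is even if $p$ is odd.
\item The zero locus of $\xi$ in $\X_H$ is finite.
\item If $0\neq\nu\in\Ht^d(H,k)$ with $d\geq0$, and $\nu$ is a multiple of $\xi$ in $\Ht^*(H,k)$, then $n\leq d$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the octahedral axiom and (S1), the cone of every power of $\xi$ has finite support. The cone of a zero class has a shift of $k$ as a summand, and $\X_H$ is infinite. So $\xi$ is not nilpotent. Hence $n\geq0$ by (B), and $n$ is even if $p$ is odd. If $n=0$, then $\xi$ is a nonzero scalar and kills only projective modules. This proves (1). Since $\cone(\xi)\cong\Omega^{-n-1}L_\xi$, statement (2) follows from (S3).

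For (3), write $\nu=\eta\xi$ with $\eta$ of degree $d-n$. By Tate duality there is a class $\theta$ of degree $-d-1$ with $\theta\nu\neq0$. Then $\theta\eta\neq0$, and (B) shows that $d-n\geq0$.
\end{proof}

\section{The singular locus}\label{S:singular}

In this section we measure how far a $V$-endotrivial module is from being endotrivial. The result reduces Theorem~\ref{T:main} to a question about one point of $\X_G$ at a time.

\subsection{Definition and basic properties}

\begin{definition}\label{D:sing}
Let $\tau\in T_V(G)$ have cap $M$. The \emph{singular locus} of $\tau$ is
\[
\sing(\tau)=\supp_G\bigl(\End^0(M)\bigr).
\]
\end{definition}

\begin{lemma}\label{L:sing}
Let $\tau,\tau'\in T_V(G)$.
\begin{enumerate}
\item The set $\sing(\tau)$ is empty if and only if $\tau\in T(G)$.
\item One has $\sing(-\tau)=\sing(\tau)$ and $\sing(\tau+\tau')\subseteq\sing(\tau)\cup\sing(\tau')$.
\item If $0\neq W\in\ideal_V$ and $\tau\in T_W(G)$, then $\sing(\tau)\subseteq\supp_G(W)$.
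\end{enumerate}
\end{lemma}
\begin{proof}
Statements (1) and (3) follow from (S1). Let $M$ and $M'$ be the caps of $\tau$ and $\tau'$, and put $N=\End^0(M)$ and $N'=\End^0(M')$. Then $\End^0(M^*)\cong N$ and
\[
\End^0(M\otimes M')\cong N\oplus N'\oplus (N\otimes N').
\]
If $M''$ is the cap of $M\otimes M'$, then $\End^0(M'')$ is a summand of this module. So (2) follows from (S1) as well.
\end{proof}

\subsection{Classes with one singular point}
For $x\in\X_G$, set
\[
T_V(G)_x=\{\tau\in T_V(G)\mid \sing(\tau)\subseteq\{x\}\}.
\]
By Lemma~\ref{L:sing} this is a subgroup of $T_V(G)$ containing $T(G)$.

\begin{proposition}\label{P:direct}
The natural homomorphism
\[
\bigoplus_{x\in\X_G}T_V(G)_x/T(G)\longrightarrow T_V(G)/T(G)
\]
is injective.
\end{proposition}
\begin{proof}
Let $x_1,\dotsc,x_s$ be distinct points, let $\tau_i\in T_V(G)_{x_i}$, and suppose that $\tau_1+\dots+\tau_s\in T(G)$. By Lemma~\ref{L:sing}, the set $\sing(\tau_i)$ lies both in $\{x_i\}$ and in $\{x_j\mid j\neq i\}$. So it is empty, and $\tau_i\in T(G)$.
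\end{proof}

\section{Relative syzygies and infinite generation}\label{S:syzygies}

We now construct classes with a prescribed singular point and prove Theorem~\ref{T:main}.

\subsection{The class attached to a module}
Let $0\neq W\in\ideal_V$. Put $K_W=\ker(\ev_W)$ and $\Sigma_W=\Omega^{-1}k\otimes K_W$. There is an exact triangle
\begin{equation}\label{E:triangle}
W^*\otimes W\xrightarrow{\ \ev_W\ }k\xrightarrow{\ \xi_W\ }\Sigma_W\longrightarrow\Omega^{-1}(W^*\otimes W).
\end{equation}
By Lemma~\ref{L:kill}(1), the map $\xi_W$ kills $W$. The next lemma is contained in \cite{La1}; we include the short proof.

\begin{lemma}\label{L:syzygy}
The module $\Sigma_W$ is $W$-endotrivial.
\end{lemma}
\begin{proof}
Since $\Omega^{-1}k$ is endotrivial, it is enough to treat $K=K_W$. Put $C=W^*\otimes W$. The sequence $0\to K\to C\to k\to0$ is $W$-split. Hence so are its dual and its tensor product with $K^*$:
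\[
0\to k\to C^*\to K^*\to0,\qquad 0\to K^*\otimes K\to K^*\otimes C\to K^*\to0 .
\]
Both middle terms lie in $\ideal_W$, so each of the two epimorphisms onto $K^*$ lifts through the other. The pullback argument of Schanuel's lemma now gives
\[
(K^*\otimes K)\oplus C^*\cong k\oplus(K^*\otimes C).
\]
As $k\notin\ideal_W$, the trivial summand occurs in $K^*\otimes K$, and a complement to it is a summand of $K^*\otimes C\in\ideal_W$.
\end{proof}

We write $\sigma_W=[\Sigma_W]\in T_W(G)\subseteq T_V(G)$. The following proposition describes what must happen if a multiple of $\sigma_W$ has empty singular locus.

\begin{proposition}\label{P:principal}
Let $H$ be an abelian $p$-subgroup of $G$, and suppose that $m\sigma_W\in T(G)$ for some $m\geq1$. Then there are $n\in\Z$ and $\xi\in\Ht^n(H,k)$ with the following properties.
\begin{enumerate}
\item The class $\xi$ kills $W|_H$.
\item One has $\supp_H(\cone(\xi))\subseteq\supp_H(W)$.
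\item If $m=1$, then every homogeneous class in $\Ht^*(H,k)$ which kills $W|_H$ is a multiple of $\xi$.
\end{enumerate}
\end{proposition}
\begin{proof}
The map $\xi_W^{\otimes m}:k\to\Sigma_W^{\otimes m}$ is the composite of the maps $\Id\otimes\xi_W:\Sigma_W^{\otimes j}\to\Sigma_W^{\otimes(j+1)}$ for $0\leq j<m$. It therefore kills $W$. By \eqref{E:triangle}, the octahedral axiom and (S1), its cone is supported in $\supp_G(W)$.

Since $\Sigma_W^{\otimes m}$ is $W$-endotrivial, we can write $\Sigma_W^{\otimes m}=M\oplus Y$, where $M$ is the cap and $Y\in\ideal_W$. By hypothesis $M$ is endotrivial. The component $k\to Y$ of $\xi_W^{\otimes m}$ vanishes by Lemma~\ref{L:kill}(2). Let $\xi_0:k\to M$ be the other component. It kills $W$, and its cone is a summand of the cone of $\xi_W^{\otimes m}$. By (D), $M|_H$ is stably isomorphic to $\Omega^{-n}k$ for some $n$. So the restriction of $\xi_0$ to $H$ is a class $\xi\in\Ht^n(H,k)$, and it satisfies (1) and (2).

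Now let $m=1$, and let $\nu:k\to\Omega^{-d}k$ be a stable map of $kH$-modules which kills $W|_H$. Then $\nu\circ\ev_W=0$ by Lemma~\ref{L:kill}(1). The restriction of \eqref{E:triangle} to $H$ is an exact triangle, so $\nu$ factors through the restriction of $\xi_W=(\xi_0,0)$. Thus $\nu$ factors through $\xi$, which is (3).
\end{proof}

\subsection{Choosing the modules}\label{SS:choice}
Let $E$ be as in Theorem~\ref{T:main}, so that $\supp_E(V)$ is infinite and $E$ has rank at least two. If $p=2$ and $E$ has rank two, then a Sylow $2$-subgroup of $C_G(E)$ properly contains $E$, so $E$ lies in an abelian subgroup of order $8$. If that subgroup is elementary abelian, we replace $E$ by it; the support of $V$ remains infinite by (S2). Hence we may assume that there is a subgroup $H\geq E$ of one of the following kinds.
\begin{enumerate}
\item[I.] $H=E$ has rank at least three.
\item[II.] $H=E$ has rank two, and $p$ is odd.
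\item[III.] $H\cong\Z/4\times\Z/2$, and $E$ is its subgroup of elements of order at most two.
\end{enumerate}

In Case II, let $\nu\in H^2(H,k)$ be the product of the two members of a basis of $H^1(H,k)$. Up to a nonzero scalar it does not depend on the basis. In Case III, let $\nu\in H^1(H,k)=\Hom(H,k)$ be a homomorphism with kernel $E$; it is inflated from a quotient $\Z/4$. In both cases
\[
\nu\neq0\qquad\text{and}\qquad\nu^2=0 .
\]
Define a $kE$-module $L$ by $L=L_\nu$ in Case II and $L=k$ in Cases I and III. By (S3), we have $\supp_E(L)=\X_E$ in every case.

\begin{lemma}\label{L:nu}
In Cases II and III, and for every $kE$-module $S$, the class $\nu$ kills the restriction of $\Ind_E^G(L\otimes S)$ to $H$.
\end{lemma}
\begin{proof}
By the Mackey formula, this restriction is a direct sum of modules
\[
\Ind_R^H\bigl({}^g(L\otimes S)|_R\bigr),\qquad R=H\cap gEg^{-1}.
\]
Such a summand is killed by $\nu$ if $\nu|_R=0$. In Case III this always holds, because $R$ is elementary abelian and so lies in $E$. In Case II it holds whenever $R\neq H$, because degree one classes have zero product on a cyclic group of odd order. In the remaining summands of Case II the element $g$ normalizes $H$. By (A), the module ${}^g(L_\nu\otimes S)$ is then killed by ${}^g\nu$, which is a nonzero scalar multiple of $\nu$.
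\end{proof}

For $y\in\supp_E(V)$, let $S_y$ be a $kE$-module with support $\{y\}$, as in Section~\ref{SS:supports}, and put
\[
W_y=V\otimes\Ind_E^G(L\otimes S_y)\in\ideal_V .
\]
By (S1) and (S2),
\begin{equation}\label{E:suppW}
\supp_G(W_y)=\{\rho_E(y)\},\qquad\text{and}\qquad \supp_H(W_y)\text{ is finite and nonempty.}
\end{equation}

\begin{proposition}\label{P:singular}
For every $y\in\supp_E(V)$ one has $\sing(\sigma_{W_y})=\{\rho_E(y)\}$. In Case I, the class $\sigma_{W_y}$ has infinite order modulo $T(G)$.
\end{proposition}
\begin{proof}
Write $W=W_y$. By Lemma~\ref{L:sing}(3) and \eqref{E:suppW}, the singular locus of $\sigma_W$ lies in $\{\rho_E(y)\}$. It remains to show that $m\sigma_W\notin T(G)$, where $m\geq1$ is arbitrary in Case I and $m=1$ in Cases II and III.

Suppose otherwise, and let $\xi\in\Ht^n(H,k)$ be the class given by Proposition~\ref{P:principal}. By \eqref{E:suppW}, it kills a nonprojective module and its cone has finite support. Thus Lemma~\ref{L:tate} applies.

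In Case I, the lemma says that $\xi$ has positive degree and has finitely many zeros in $\X_H=\mathbb{P}^{r-1}(k)$. This is impossible since $r\geq3$.

In Cases II and III, the class $\nu$ kills $W|_H$ by Lemma~\ref{L:nu}. So $\nu$ is a multiple of $\xi$ by Proposition~\ref{P:principal}(3). Parts (1) and (3) of Lemma~\ref{L:tate} force $n=2$ in Case II and $n=1$ in Case III. Thus $\nu$ and $\xi$ have the same degree, and they differ by a nonzero scalar. But $\nu^2=0$, whereas $\xi$ is not nilpotent. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
The set $\supp_E(V)$ is an infinite projective variety over $k$, so it has cardinality $|k|$. Since $\rho_E$ has finite fibres, so does its image in $\X_G$. By Proposition~\ref{P:singular}, the group $T_V(G)_x/T(G)$ is nonzero for every $x$ in this image. Proposition~\ref{P:direct} now gives the direct sum in (1). Such a direct sum cannot be a subgroup of a finitely generated abelian group, so $T_V(G)$ is not finitely generated.

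If $E$ has rank at least three, we are in Case I. Choose one point $y$ above each point of the image. By the same two propositions, the classes $\sigma_{W_y}$ are linearly independent over $\Z$. This proves (2). \qed

\section{Modules with cyclic vertices}\label{S:cyclic}

In this section we prove Theorem~\ref{T:cyclic} and deduce the two corollaries. After a reduction to $p$-groups, we remove one conjugacy class of vertices at a time. Each step is controlled by the ordinary endotrivial modules of a subquotient.

\subsection{Reduction to a Sylow subgroup}
The following lemma is known (see \cite{La1,Mi1}).

\begin{lemma}\label{L:sylow}
Let $P$ be a Sylow $p$-subgroup of $G$. Then $V|_P$ is absolutely $p$-divisible, and the restriction map $T_V(G)\to T_{V|_P}(P)$ has finite kernel.
\end{lemma}
\begin{proof}
If $f\in\End_{kP}(V)$, then its relative trace $\Tr_P^G(f)\in\End_{kG}(V)$ has trace $[G:P]\tr(f)$. Hence $\tr(f)=0$, and the first claim follows from Section~\ref{SS:ideals}. Let $M$ be the cap of a class in the kernel. It has vertex $P$, since $p\nmid\dim M$, and $k$ is a summand of $M|_P$. So $M$ has trivial source, and it is one of the finitely many indecomposable summands of $k[G/P]$.
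\end{proof}

Let $P$ be a $p$-group, and let $\F$ be a nonempty set of proper cyclic subgroups of $P$ which is closed under conjugation and under taking subgroups. We write $\ideal_\F$ and $T_\F(P)$ for the ideal and the group attached to the module $\bigoplus_{R\in\F}k[P/R]$. A module lies in $\ideal_\F$ exactly when its indecomposable summands have vertices in $\F$.

\emph{Until Section~\ref{SS:proofs} we fix such $P$ and $\F$, together with a maximal member $Q\neq1$ of $\F$.} Put $N=N_P(Q)$ and $\Nb=N/Q$. As $Q$ is a proper subgroup of a $p$-group, $\Nb$ is a nontrivial $p$-group. For $1\leq i\leq|Q|$, let $B_i$ be the indecomposable $kQ$-module of dimension $i$. If $p\mid i$, then $B_i$ is induced from a proper subgroup.

\subsection{The multiplicity of the trivial module}
For a $kN$-module $X$, define a $k\Nb$-module by
\[
\Phi(X)=X^Q\big/\{v\in X^Q\mid \varphi(v)=0\text{ for all }\varphi\in(X^*)^Q\}.
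\]
This is an additive functor. The dimension of $\Phi(X)$ is the multiplicity of $k$ as a summand of $X|_Q$, and $\Phi(X^*)\cong\Phi(X)^*$.

\begin{lemma}\label{L:Phi}
Let $X$ and $Y$ be $kP$-modules.
\begin{enumerate}
\item If $X\in\ideal_\F$, then $\Phi(X)$ is a free $k\Nb$-module.
\item If $X|_Q$ is the direct sum of a module with trivial action and an absolutely $p$-divisible module, then $\Phi(X)\otimes\Phi(Y)\cong\Phi(X\otimes Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the Mackey formula shows that $X|_N$ is a summand of a direct sum of modules $\Ind_R^NU$ with $R\in\F$. If $R$ does not contain $Q$, then the restriction of $\Ind_R^NU$ to $Q$ is a sum of modules induced from proper subgroups, so $\Phi$ vanishes on it. Otherwise $R=Q$ by maximality, and $\Phi(\Ind_Q^NU)$ is free because $\Nb$ permutes the summands $g\otimes U$ regularly. A summand of a free $k\Nb$-module is free, which proves (1).

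The map $X^Q\otimes Y^Q\to(X\otimes Y)^Q$ induces a $k\Nb$-homomorphism $\Phi(X)\otimes\Phi(Y)\to\Phi(X\otimes Y)$. Its bijectivity can be checked on each summand of $X|_Q$. It is clear for a trivial summand, and both sides vanish for an absolutely $p$-divisible summand. This proves (2).
\end{proof}

\begin{lemma}\label{L:isotypic}
Let $M$ be the cap of a class in $T_\F(P)$.
\begin{enumerate}
\item There are integers $i$ and $m$, both prime to $p$, such that $M|_Q$ is the direct sum of $B_i^{\oplus m}$ and an absolutely $p$-divisible module.
\item If $i=1$, then $\Phi(M)$ is an endotrivial $k\Nb$-module with no nonzero free summand.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A=\End_k(M)$, and identify $A$ with its dual by the trace form. Then $\overline{A}=\Phi(A)$ is the quotient of the algebra $A^Q=\End_{kQ}(M)$ by the radical of that form on $A^Q$. Let $\pi:A^Q\to\overline{A}$ be the quotient map. If $M|_Q\cong\bigoplus_iB_i^{\oplus m_i}$, then \eqref{E:trace} gives
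\begin{equation}\label{E:factors}
\overline{A}\cong\prod_{p\nmid i}\operatorname{Mat}_{m_i}(k).
\end{equation}
The group $\Nb$ preserves each factor, since conjugation preserves the rank of a primitive idempotent of $A^Q$.

We claim that
\begin{equation}\label{E:nilpotent}
\text{every element of }\Tr_1^{\Nb}(\overline{A})\text{ is nilpotent.}
\end{equation}
Let $a\in A^Q$. The element $\Tr_Q^P(a)$ of the local algebra $\End_{kP}(M)$ has trace $[P:Q]\tr(a)=0$. As $p\nmid\dim M$, it is nilpotent. For $R<Q$, $c\in A^R$ and $b\in A^Q$ we have $\tr(\Tr_R^Q(c)\,b)=[Q:R]\tr(cb)=0$. So $\pi$ vanishes on relative traces from proper subgroups of $Q$, and the Mackey formula gives $\pi(\Tr_Q^P(a))=\Tr_1^{\Nb}(\pi(a))$. This proves \eqref{E:nilpotent}.

By Lemma~\ref{L:Phi}(1), the $k\Nb$-module $\overline{A}$ is the direct sum of $k$ and a free module. Hence all factors in \eqref{E:factors} except one are free. The identity element of a free factor is a fixed vector in a free module, so it lies in $\Tr_1^{\Nb}(\overline{A})$. It is idempotent, and so it is zero by \eqref{E:nilpotent}. Thus just one factor $\operatorname{Mat}_m(k)$ is nonzero, and $m^2=\dim\overline{A}\equiv1\pmod p$. This proves (1).

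If $i=1$, the action of $A^Q$ on $\Phi(M)$ identifies $\overline{A}$ with $\End_k(\Phi(M))$ as an algebra with $\Nb$-action. So $\Phi(M)$ is endotrivial. By Higman's criterion, the projection onto a free summand of $\Phi(M)$ lies in $\Tr_1^{\Nb}(\overline{A})$, and it is therefore zero by \eqref{E:nilpotent}. This proves (2).
\end{proof}

\subsection{Proofs of Theorem~\ref{T:cyclic} and the corollaries}\label{SS:proofs}

\begin{proposition}\label{P:family}
The group $T_\F(P)$ is finitely generated.
\end{proposition}
\begin{proof}
We use induction on $|\F|$. If $\F=\{1\}$, this is Puig's theorem \cite{Pu}. Otherwise choose $Q$ as above, and let $\F'$ be obtained from $\F$ by removing the conjugates of $Q$. For $\tau\in T_\F(P)$, let $i(\tau)$ be the integer $i$ of Lemma~\ref{L:isotypic}, and put
\[
T^1=\{\tau\in T_\F(P)\mid i(\tau)=1\}.
\]
The hypothesis of Lemma~\ref{L:Phi}(2) is preserved by tensor products, duals and summands, so $T^1$ is a subgroup.

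We first show that $T^1$ has finite index. Suppose that $i(\tau)=i(\tau')=i$. Let $M$ and $M'$ be the caps, and let $m$ and $m'$ be the multiplicities of $B_i$ in their restrictions to $Q$. By \eqref{E:trace}, the trivial module is a summand of $B_i^*\otimes B_i$ exactly once. So $\Phi(M^*\otimes M')$ has dimension $mm'$, which is prime to $p$. Write $M^*\otimes M'=M''\oplus Y$, with $M''$ the cap and $Y\in\ideal_\F$. By Lemma~\ref{L:Phi}(1), $p$ divides $\dim\Phi(Y)$. Hence $\Phi(M'')\neq0$, which means that $\tau'-\tau\in T^1$. Thus $T^1$ has index at most $|Q|$.

By Lemmas~\ref{L:Phi} and~\ref{L:isotypic}, the rule $[M]\mapsto[\Phi(M)]$ defines a homomorphism $T^1\to T(\Nb)$. Its image is finitely generated by Puig's theorem. Let $M$ be the cap of a class in its kernel. Then $\Phi(M)\cong k$ by Lemma~\ref{L:isotypic}(2). So $M|_Q$ is the sum of $k$ and an absolutely $p$-divisible module, and $\End^0(M)|_Q$ is absolutely $p$-divisible. Every indecomposable summand of $\End^0(M)|_Q$ is therefore induced from a proper subgroup of $Q$. It follows that no summand of $\End^0(M)$ has vertex $Q$, that is, $\End^0(M)\in\ideal_{\F'}$. The kernel thus lies in $T_{\F'}(P)$, which is finitely generated by induction. Hence $T^1$ is finitely generated, and so is $T_\F(P)$.
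\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cyclic}]
Let $P$ be a Sylow $p$-subgroup of $G$, and let $\F$ be the set of its proper cyclic subgroups. The indecomposable summands of $V|_P$ have cyclic vertices. If $P$ is cyclic, none of them has vertex $P$, because their dimensions are divisible by $p$ by Lemma~\ref{L:sylow}. So in all cases $V|_P\in\ideal_\F$, and $T_{V|_P}(P)$ is a subgroup of $T_\F(P)$. Now apply Proposition~\ref{P:family} and Lemma~\ref{L:sylow}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:subgroup}]
The summands of $V=k[G/K]$ have vertices in $K$, so $V$ is absolutely $p$-divisible. If $K$ has cyclic Sylow $p$-subgroups, Theorem~\ref{T:cyclic} applies. If not, then since $p$ is odd, $K$ contains a subgroup $E\cong\Z/p\times\Z/p$. The module $V|_E$ has a trivial summand, so Theorem~\ref{T:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:wild}]
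Let $P$ be a Sylow $p$-subgroup of $G$, and suppose that $kG$ is wild. Then $P$ contains a subgroup $E\cong\Z/p\times\Z/p$.

If $p$ is odd, take $\nu$ as in Case II and $V=\Ind_E^GL_\nu$. The proof of Lemma~\ref{L:nu}, with $S=k$, shows that $\nu$ kills $V|_E$. Since $\nu$ does not kill $k$, we have $k\notin\ideal_V$, so $V$ is absolutely $p$-divisible. The module $V|_E$ has the summand $L_\nu$, whose support is $\X_E$. So Theorem~\ref{T:main} applies.

If $p=2$, then $C_P(E)\neq E$. Indeed, by a lemma of Suzuki, a $2$-group with a self-centralizing Klein four subgroup is Klein four, dihedral or semidihedral \cite[Section 1]{Ber}. So $8$ divides $|C_G(E)|$, and Theorem~\ref{T:main} applies to $V=k[G/E]$.

If $P$ is cyclic, finite generation follows from Theorem~\ref{T:cyclic}, or from \cite{La1}. If $P$ is Klein four, its indecomposable modules of odd dimension are the $\Omega^nk$ \cite[I, Theorem 4.3.3]{Be}. So $T_{V|_P}(P)\cong\Z$, and Lemma~\ref{L:sylow} completes the proof.
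\end{proof}

\section{An infinite family of elements of order two}\label{S:example}

We end with an explicit counterexample which does not depend on Sections~\ref{S:singular}--\ref{S:cyclic}. Its modules are restrictions of simple modules for $SL_2(k)$.

\subsection{The modules}
Let $p$ be odd and let $G=\langle g_1,g_2\rangle\cong\Z/p\times\Z/p$. Let $\nu\in H^2(G,k)$ be the product of the members of a basis of $H^1(G,k)$, and let $V=L_\nu$. This module has dimension $p^2$. By (A) it is killed by $\nu\neq0$, so $k\notin\ideal_V$ and $V$ is absolutely $p$-divisible.

For $\lambda\in k\setminus\mathbb{F}_p$, let $a:G\to k$ be the homomorphism with $a(g_1)=1$ and $a(g_2)=\lambda$. Let $G$ act on $k[t]$ by $(gf)(t)=f(t+a(g))$. We write $M_\lambda$ for the submodule of polynomials of degree at most $p-2$, and $U_\lambda$ for the submodule of polynomials of degree at most $p-1$.

\begin{lemma}\label{L:steinberg}
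The module $U_\lambda$ lies in $\ideal_V$.
\end{lemma}
\begin{proof}
Define $b:G\to k$ by $b(g)=a(g)^p$. Since $\lambda^p\neq\lambda$, the classes $a$ and $b$ form a basis of $H^1(G,k)$. So $ba$ is a nonzero multiple of $\nu$.

For $f\in U_\lambda$, let $c(f)$ be the coefficient of $t^{p-1}$ in $f$. Define linear endomorphisms of $U_\lambda$ by
\[
\theta(f)=c(f)\cdot1,\qquad \mu(f)=tf-c(f)t^p .
\]
The functional $c$ is $G$-invariant, so $\theta$ commutes with $G$. Since $(t+a(g))^p=t^p+b(g)$, we have
\[
g\mu g^{-1}-\mu=a(g)\Id-\,b(g)\theta\qquad\text{for all }g\in G.
\]
Thus $a\cdot\Id=b\cdot\theta$ in $\Ext^1_{kG}(U_\lambda,U_\lambda)$. Multiplying by $b$, which has square zero, we find that $\nu$ kills $U_\lambda$. Tensoring the triangle $L_\nu\to\Omega^2k\to k$ with $U_\lambda$ now shows that $\Omega^2U_\lambda$ is a stable summand of $V\otimes U_\lambda$. Hence $U_\lambda\in\ideal_V$.
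\end{proof}

\subsection{Their classes}

\begin{theorem}\label{T:torsion}
The modules $M_\lambda$, for $\lambda\in k\setminus\mathbb{F}_p$, are $V$-endotrivial. Their classes are distinct elements of order two in $T_V(G)$.
\end{theorem}
\begin{proof}
Use $a$ to embed $G$ in a root subgroup of $SL_2(k)$. Then $M_\lambda$ and $U_\lambda$ are the restrictions of the simple modules $\mathsf{L}(p-2)$ and $\mathsf{L}(p-1)$. Let $\mathsf{T}(j)$ be the indecomposable tilting module of highest weight $j$. One has
\[
\mathsf{L}(p-2)\otimes \mathsf{L}(p-2)\cong k\oplus \mathsf{T}(p-1)\oplus \mathsf{T}(p+1)\oplus\dots\oplus \mathsf{T}(2p-4),
\]
and for $p-1\leq j\leq2p-2$ the module $\mathsf{T}(j)$ is a summand of $\mathsf{L}(p-1)\otimes \mathsf{L}(j-p+1)$; see \cite[Section 1]{DH}. As $\mathsf{L}(p-2)$ is self-dual, Lemma~\ref{L:steinberg} shows that $M_\lambda$ is $V$-endotrivial and that $2[M_\lambda]=0$.

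The operator $g_1-1$ has a single Jordan block on $M_\lambda$. So $M_\lambda$ is indecomposable of dimension $p-1>1$, and its class is nonzero. Moreover $M_\lambda$ has just one two dimensional submodule, spanned by $1$ and $t$, and on it $g_2-1=\lambda(g_1-1)\neq0$. Therefore the isomorphism class of $M_\lambda$ determines $\lambda$.
\end{proof}

\end{document}
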